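\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\bt{\boldsymbol{t}}
\def\bs{\boldsymbol{s}}
\def\bx{\boldsymbol{x}}
\def\bg{\boldsymbol{\gamma}}
\def\g{\gamma}
\def\p{\partial}
\def\vp{\varphi}
\def\La{\Lambda}
\def\CA{\mathcal{A}}
\def\CO{\mathcal{O}}
\def\CS{\mathcal{S}}
\def\CT{\mathcal{T}}
\def\CV{\mathcal{V}}
\def\CW{\mathcal{W}}
\def\KK{\mathbb{K}}

\title{Macdonald processes and the\\ non-commutative 2d Toda hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generating function of the multi-level observables of a Macdonald process is shown to obey a closed hierarchy of bilinear equations. It is the $(q,t)$-deformed 2d Toda hierarchy of Bourgine and Garbali, with the sum over the coproduct replaced by an explicit Wick product of scalar functions. Two of the equations determine the generating function from its first order term. Macdonald hypergeometric series are obtained by restriction, and in the Jack limit the parameter $b$ of $b$-Hurwitz theory plays the role of Planck's constant. We also construct the Lax formalism of the deformed hierarchy: over any associative algebra, each of its two bilinear identities produces a solution of the non-commutative 2d Toda hierarchy. Macdonald's difference operators provide multi-soliton solutions, and the wave functions of a Macdonald process factorize the Miura operator of the deformed $W$-algebra.
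\end{abstract}

\section{Introduction}
Many generating series built from Schur functions are tau functions of the 2d Toda hierarchy \cite{UT}. The basic example is the hypergeometric series, in which a product of two Schur functions is weighted by an arbitrary multiplicative function of the box contents \cite{OS}. It contains the double Hurwitz numbers \cite{Ok}. Replacing Schur functions by Macdonald or Jack functions leads to the Macdonald processes \cite{BC}, whose degenerations include directed polymers and $\beta$-ensembles, and to the $b$-Hurwitz numbers, which count non-orientable coverings \cite{CD}. For these deformed series, contour integral formulas \cite{BCGS,Ko} and linear equations \cite{CD,BBD} are available. Bilinear equations have been found at special parameters, such as the BKP equations at $b=1$ \cite{BCD}. We know of no closed Toda hierarchy for them at generic parameters.

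Bourgine and Garbali \cite{BG} proposed a candidate, derived from the quantum toroidal $\mathfrak{gl}(1)$ algebra. Their bilinear identities contain a sum over a coproduct, so they relate many tau functions at once. Three problems were left open there. The first is to find explicit equations for the Macdonald hypergeometric series, whose coproduct is not known in a usable form. The second is to show that the hierarchy is integrable, by means of a Lax formalism. The third is to deform the solitons. This paper addresses all three. The common idea is to keep the Toda hierarchy and to quantize the ring in which its solutions take values.

\paragraph{Closed equations for Macdonald processes}
A Macdonald process with $N$ levels is a random sequence of partitions $\lambda^1,\dots,\lambda^N$. Its law depends on $N$ sets of times $\bs^a=(s^a_k)_{k\neq0}$. Consider
\begin{equation}\label{Zintro}
Z_u(\bs^1,\dots,\bs^N)=\mathbb{E}\Big[\prod_{a=1}^N\prod_{i\geq1}\big(1+uv_aq^{\lambda^a_i}t^{1-i}\big)\Big].
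\end{equation}
Put $p=q/t$, and multiply functions of the times by the associative rule
\begin{equation}\label{star}
F\star F'=F\exp\Bigg(\sum_{k>0}\frac{1-p^{-k}}{k}\Bigg[\frac1{1-q^k}\sum_a\frac{\overleftarrow\p}{\p s^a_{-k}}\frac{\overrightarrow\p}{\p s^a_k}+\sum_{a<c}\frac{\overleftarrow\p}{\p s^a_{-k}}\frac{\overrightarrow\p}{\p s^c_k}\Bigg]\Bigg)F'.
\end{equation}
Our main result, Theorem \ref{thm:main}, states that the single function $Z_u$ obeys the whole deformed hierarchy for this product. In particular, with $\p_k=\sum_a\p/\p s^a_k$,
\begin{equation}\label{Todaintro}
p^{-1}Z_u\star\p_1\p_{-1}Z_{pu}-\p_1Z_u\star\p_{-1}Z_{pu}+Z_u\star Z_{pu}=Z_{u/t}\star Z_{qu}.
\end{equation}
The equations do not involve the parameters $v_a$. Equation \eqref{Todaintro} and one equation of first order determine $Z_u$ from its term linear in $u$. At $q=t$ the product \eqref{star} is the ordinary one, and \eqref{Todaintro} is the 2d Toda equation.

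When the $N$ sets of times coincide, $Z_u$ is a hypergeometric series, and every weight with constant term one is reached in this way to any prescribed order in $u$. The additional times are what makes the equations close. In the Jack limit (Theorem \ref{thm:Jack}) only the diagonal terms of \eqref{star} survive, with coefficient $-b/(k(1+b))$.

\paragraph{Lax formalism and solitons}
Theorem \ref{thm:Lax} shows that each of the two deformed bilinear identities is equivalent to the Sato--Wilson equations of the non-commutative 2d Toda hierarchy, together with a formula for the inverse dressing operators. Theorem \ref{thm:soliton} shows that the generating function of Macdonald's difference operators in $M$ variables is an $M$-soliton solution. Both the solitons and the Macdonald processes come from one solution with values in the shuffle algebra (Theorem \ref{thm:shuffle}). Finally, Theorem \ref{thm:Miura} identifies the factorization problem solved by the wave functions of a Macdonald process.

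\paragraph{Relation to earlier work}
Operator-valued solutions are constructed in \cite{BG} from the universal R-matrix, and wave functions are defined in Appendix A of that paper. Its Section 5.2 contains our reduced identities \eqref{R}, in another normalization, for one operator on one Fock space taken from \cite{GN}. Theorem \ref{thm:shuffle} lifts this example to the shuffle algebra. The dressing argument of Section \ref{sec:Lax} follows Ueno and Takasaki \cite{UT}, and the non-commutative hierarchy is studied in \cite{Sa}. The map $\CO$ of Section \ref{sec:Mac} is modelled on the one in \cite{FHHSY}, and actions of the shuffle algebra by operators of Macdonald type appear in \cite{DFK}. Classical relations between solitons and the Ruijsenaars or Macdonald Hamiltonians go back to \cite{RS,ST}. On Fock modules, Lax operators for the Macdonald Hamiltonians were found by Nazarov and Sklyanin \cite{NS} and, at higher level, by Mickler \cite{Mi}, who also relates them to a projected Miura operator. Theorem \ref{thm:Miura} is a counterpart of that relation for wave functions. Our proofs use only standard facts from \cite{Mac} and the known formula \eqref{Tint}.

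\paragraph{Outline}
Section \ref{sec:hier} formulates the hierarchy over an arbitrary algebra, and Section \ref{sec:Lax} gives its Lax formalism. The shuffle solution and the solitons are constructed in Section \ref{sec:shuffle}. Macdonald and Jack processes are treated in Section \ref{sec:Mac}. Two computations are placed in Appendices \ref{app:Cartan} and \ref{app:Miura}.

\paragraph{Notations}
The parameters $q,t$ are indeterminates, and
\[
q_1=t^{-1},\quad q_2=q,\quad p=q_1q_2=\g^{-2},\quad r_k=\frac{1-t^k}{1-q^k}.
\]
The ground field $\KK$ contains $\mathbb{C}(q,\g)$ and the $v_a$. A bold letter $\bt=(t_k)_{k\neq0}$ collects positive and negative times, and $\bg\bt=(\g^{|k|}t_k)$. All functions of the times are formal power series, and $[z^n]$ extracts a coefficient. We use throughout
\begin{gather}
\xi(\bt,x)=\sum_{k>0}\Big((1-q_1^k)t_kx^k-(1-q_2^k)t_{-k}x^{-k}\Big),\\
\omega(x)=\frac{(1-q_1x)(1-q_2x)}{(1-x)(1-px)},\qquad \sigma(x)=\frac{1-q_1x}{1-x}.
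\end{gather}

\section{Refined hierarchy with values in an algebra}\label{sec:hier}
\subsection{Bilinear identities}
There are two identities in \cite{BG}, one for each screening charge. We treat them together by choosing one of two \emph{directions}
\begin{equation}\label{dir}
(Q,Q',\mu_k,\nu_k)=(q_2,\,q_1,\,r_k,\,p^k)\quad\text{or}\quad(q_1,\,q_2,\,-1,\,-r_k^{-1}).
\end{equation}
Set $\mu(\bt,z)=\sum_{k>0}\mu_kt_kz^k$ and $\nu(\bt,z)=\sum_{k>0}\nu_kt_{-k}z^{-k}$. For $k>0$, the shift $[z]_+$ adds $\nu_kz^k/k$ to $t_k$, and the shift $[z]_-$ adds $\mu_kz^k/k$ to $t_{-k}$.

Let $\CA$ be an associative unital algebra and $\tau_u(\bt)\in\CA[[\bt]]$. Here $u$ is either a formal variable or runs over a set stable under multiplication by $q_1^{\pm1},q_2^{\pm1}$. The \emph{refined bilinear identity} is the requirement that, for all $n\in\mathbb Z$,
\begin{equation}\label{B}
\begin{split}
&[z^n]\,e^{\mu(\bt'-\bg\bt,z)}\,\tau_u(\bt+[\g/z]_+)\,\tau_{uQ^{-n}Q'}(\bt'-[1/z]_+)\\
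={}&[z^n]\,e^{\nu(\bg\bt-\bt',z)}\,\tau_{uQ'}(\bt-[\g z]_-)\,\tau_{uQ^{-n}}(\bt'+[z]_-).
\end{split}
\end{equation}
If elements of the toroidal algebra satisfy $\Delta(G_{ij})=\sum_lG_{il}\otimes G_{lj}$, the identities of \cite[Section 3.2]{BG} say exactly that the matrix $\big(\tau_u(\bt|G_{ij})\big)$ obeys \eqref{B} in both directions.\footnote{The universal tau function of \cite{BG} obeys \eqref{B} in the opposite algebra, with an extra central factor $\g^{nc}$ on the left side. This factor is absorbed by rescaling $z$ on that side, and it does not affect the argument of Section \ref{sec:Lax}.}

\subsection{Reduced identities}
Solutions are easier to construct once the Cartan factor is removed. We say that $\vp_u(\bt)$ obeys the \emph{reduced identity} if, for all $n\in\mathbb Z$,
\begin{equation}\label{R}
\begin{split}
[z^n]\,e^{\mu(\bt'-\bt,z)-\nu(\bt'-\bt,z)}\Big(&\vp_u(\bt+[1/z]_+)\,\vp_{uQ^{-n}Q'}(\bt'-[1/(pz)]_+)\\
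&-\vp_{uQ'}(\bt-[z/p]_-)\,\vp_{uQ^{-n}}(\bt'+[z]_-)\Big)=0.
\end{split}
\end{equation}
The following lemma, proved in Appendix \ref{app:Cartan}, restores this factor. We write $\p_k=\p/\p t_k$.

\begin{lemma}\label{lem:Cartan}
Let $\vp$ obey \eqref{R}. Suppose that $\CA$ contains commuting elements $H_k$, $k>0$, and an invertible element $\Gamma$ such that
\[
[H_k,\vp_u(\bt)]=\p_k\vp_u(\bt),\quad \Gamma H_k\Gamma^{-1}=\g^kH_k,\quad \Gamma\vp_u(\bt)\Gamma^{-1}=\vp_u\big((\g^kt_k)_{k\neq0}\big).
\]
Then the following series obeys \eqref{B} in the same direction:
\begin{equation}\label{tauphi}
\tau_u(\bt)=e^{\sum_{k>0}kt_kt_{-k}}\;\vp_u(\bt)\;e^{\sum_{k>0}(1-\g^{2k})t_kH_k}\;\Gamma .
\end{equation}
\end{lemma}

\paragraph{Difference-differential equations}
Take the first direction and $n=-1$ in \eqref{R}. Its value at $\bt'=\bt$, and its derivative in $t'_{-1}$ at that point, give
\begin{gather}
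p\,(\p_1\vp_u)\,\vp_{pu}=\vp_u\,(\p_1\vp_{pu}),\label{E1}\\
p^{-1}\vp_u\,(\p_1\p_{-1}\vp_{pu})-(\p_1\vp_u)(\p_{-1}\vp_{pu})+\vp_u\,\vp_{pu}=\vp_{q_1u}\,\vp_{q_2u}.\label{E2}
\end{gather}

\section{Lax formalism}\label{sec:Lax}
\paragraph{Dressing operators}
Fix a direction, and let $\tau_u(\bt)$ be any invertible series. Expand
\begin{align*}
\tau_u(\bt)^{-1}\tau_u(\bt+[\g/z]_+)&=\sum_{j\leq0}w_jz^j,&
\tau_{uQ'}(\bg\bt-[1/z]_+)\,\tau_{uQ'}(\bg\bt)^{-1}&=\sum_{j\leq0}w^*_jz^j,\\
\tau_u(\bt)^{-1}\tau_{uQ'}(\bt-[\g z]_-)&=\sum_{j\geq0}\bar w_jz^j,&
\tau_u(\bg\bt+[z]_-)\,\tau_{uQ'}(\bg\bt)^{-1}&=\sum_{j\geq0}\bar w^*_jz^j.
\end{align*}
With the shift $\La f(u)=f(u/Q)\La$, define
\[
W=\sum_jw_j\La^j,\quad \bar W=\sum_j\bar w_j\La^j,\quad W^*=\sum_j\La^jw^*_j,\quad \bar W^*=\sum_j\La^j\bar w^*_j .
\]
Since $w_0=1$ and $\bar w_0$ is invertible, $W$ and $\bar W$ are invertible. For $k>0$ put
\[
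L=W\La W^{-1},\quad \bar L=\bar W\La^{-1}\bar W^{-1},\quad B_k=(L^k)_{\geq0},\quad B_{-k}=(\bar L^k)_{<0},
\]
where the subscripts select powers of $\La$. The Toda times are $T_k=-\mu_k\g^kt_k$ and $T_{-k}=\nu_k\g^kt_{-k}$, and we write $D_k=\p/\p T_k$.

\begin{theorem}\label{thm:Lax}
The identity \eqref{B} holds if and only if $W^*=W^{-1}$, $\bar W^*=\bar W^{-1}$ and, for all $k>0$,
\begin{equation}\label{Sato}
\begin{aligned}
D_kW&=B_kW-W\La^k,&\qquad D_k\bar W&=B_k\bar W,\\
D_{-k}W&=B_{-k}W,& D_{-k}\bar W&=B_{-k}\bar W-\bar W\La^{-k}.
\end{aligned}
\end{equation}
In this case, for all non-zero integers $k,l$,
\begin{equation}\label{Lax}
D_kL=[B_k,L],\qquad D_k\bar L=[B_k,\bar L],\qquad [D_k-B_k,D_l-B_l]=0 .
\end{equation}
\end{theorem}

\begin{proof}
In \eqref{B}, replace $\bt'$ by $\bg\bt'$. Multiply on the left by $\tau_u(\bt)^{-1}$ and on the right by $\tau_{uQ^{-n}Q'}(\bg\bt')^{-1}$. Since $\La^nf(u)=f(uQ^{-n})\La^n$, the result is the coefficient of $\La^n$ in
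\begin{equation}\label{opB}
W(\bt)\,e^{\sum_{k>0}(T_k-T'_k)\La^k}\,W^*(\bt')=\bar W(\bt)\,e^{\sum_{k>0}(T_{-k}-T'_{-k})\La^{-k}}\,\bar W^*(\bt').
\end{equation}
Thus \eqref{B} and \eqref{opB} are equivalent.

Assume \eqref{opB}. At $\bt'=\bt$, the left side is $1$ plus negative powers of $\La$, and the right side has no negative powers. Both are therefore equal to $1$. Differentiating in $T_{\pm k}$ and setting $\bt'=\bt$ now gives
\[
(D_kW)W^{-1}+L^k=(D_k\bar W)\bar W^{-1},\qquad (D_{-k}W)W^{-1}=(D_{-k}\bar W)\bar W^{-1}+\bar L^k .
\]
The operators $(D_{\pm k}W)W^{-1}$ contain only negative powers of $\La$, and $(D_{\pm k}\bar W)\bar W^{-1}$ only non-negative ones. So the two expressions equal $B_k$ and $B_{-k}$ respectively, which is \eqref{Sato}.

Conversely, \eqref{Sato} shows that both sides of \eqref{opB} solve the system $D_kX=B_kX$, $k\neq0$. Both equal $1$ at $\bt=\bt'$. The system expresses each Taylor coefficient in $\bt-\bt'$ as a polynomial in the $B_k$ and their derivatives, so the two sides agree.

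The first two equations in \eqref{Lax} follow by differentiating the definitions of $L$ and $\bar L$. For the third, note that $D_k-B_k=W(D_k-\La^k)W^{-1}$ and $D_{-k}-B_{-k}=WD_{-k}W^{-1}$ for $k>0$.
\end{proof}

\paragraph{Non-abelian Toda equation}
Let $g_u=\tau_u^{-1}\tau_{uQ'}$. Then $B_1=\La+(D_1g_u)g_u^{-1}$ and $B_{-1}=g_ug_{uQ}^{-1}\La^{-1}$, so \eqref{Lax} contains
\[
D_{-1}\big((D_1g_u)\,g_u^{-1}\big)=g_u\,g_{uQ}^{-1}-g_{u/Q}\,g_u^{-1}.
\]
A solution of both refined identities thus solves two non-commutative Toda hierarchies, one on the lattice $uq^{\mathbb Z}$ and one on $ut^{\mathbb Z}$.

\section{Shuffle algebra and solitons}\label{sec:shuffle}
\subsection{Shuffle tau function}
Let $\CS_m$ be the space of symmetric Laurent polynomials in $x_1,\dots,x_m$ divided by $\prod_{i\neq j}(x_i-px_j)$. The space $\CS=\bigoplus_{m\geq0}\CS_m$ is an associative algebra for the product
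\begin{equation}\label{shuffle}
(f*f')(x)=\sum_{I\sqcup J}f(x_I)f'(x_J)\prod_{i\in I,\,j\in J}\omega(x_i/x_j),
\end{equation}
where the sum is over the splittings of the variables into two sets of the appropriate sizes. The simple poles at $x_i=x_j$ cancel by symmetry.

\begin{theorem}\label{thm:shuffle}
The series $\Phi_u(\bt)=\sum_{m\geq0}u^m\prod_{i=1}^me^{\xi(\bt,x_i)}$, whose $m$-th term has coefficients in $\CS_m$, obeys \eqref{R} in both directions.
\end{theorem}

\begin{proof}
Put $y=q_1x$ in the first direction and $y=x$ in the second. In both cases \eqref{dir} gives
\[
\xi(\bt,x)=\sum_{k>0}\Big(\mu_k(Q^k-1)t_ky^k+\nu_k(1-Q^{-k})t_{-k}y^{-k}\Big),\qquad \mu_k\nu_k=\frac{1-Q'^k}{1-Q^{-k}} .
\]
Introduce
\[
f_z(y)=\frac{z-py}{z-Qy},\qquad g_z(y)=\frac{Q'z-y}{z-y},\qquad K(z)=z^{-n}e^{\mu(\bt'-\bt,z)-\nu(\bt'-\bt,z)} .
\]
Then $K(Qy)/K(y)=Q^{-n}e^{\xi(\bt'-\bt,x)}$. Summing the logarithms and using $QQ'=p$, we also find
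\begin{equation}\label{shifts}
\begin{aligned}
e^{\xi([1/z]_+,x)}&=f_z(y),&\quad Q'e^{-\xi([1/(pz)]_+,x)}&=g_z(y)&\quad&\text{expanded at }z=\infty,\\
Q'e^{-\xi([z/p]_-,x)}&=f_z(y),& e^{\xi([z]_-,x)}&=g_z(y)&&\text{expanded at }z=0.
\end{aligned}
\end{equation}
Hence, up to the common factor $u^m\prod_ie^{\xi(\bt,x_i)}$, the components in $\CS_m$ of the two products in \eqref{R} are the expansions at $\infty$ and at $0$ of one function,
\begin{equation}\label{F}
F(z)=\sum_{I\sqcup J}\ \prod_{i\in I}f_z(y_i)\prod_{j\in J}g_z(y_j)\frac{K(Qy_j)}{K(y_j)}\prod_{i\in I,\,j\in J}\omega(y_i/y_j).
\end{equation}
The coefficient of each monomial in the times in $K(z)F(z)$ is rational in $z$. We must show that its constant terms at $\infty$ and at $0$ agree. Their difference is the sum of the residues of $K(z)F(z)\,dz/z$ at the simple poles $z=Qy_l$ and $z=y_l$.

Fix $l$ and a splitting $I\sqcup J$ of the other indices. Omitting common factors, the term $(I\cup\{l\},J)$ has at $z=Qy_l$ the residue
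\[
(1-Q')K(Qy_l)\prod_{i\in I}f_{Qy_l}(y_i)\prod_{j\in J}g_{Qy_l}(y_j)\,\omega(y_l/y_j),
\]
and the term $(I,J\cup\{l\})$ has at $z=y_l$ the residue
\[
(Q'-1)K(Qy_l)\prod_{i\in I}f_{y_l}(y_i)\,\omega(y_i/y_l)\prod_{j\in J}g_{y_l}(y_j).
\]
These cancel, because $f_{Qy}(y')=f_y(y')\,\omega(y'/y)$ and $g_y(y')=g_{Qy}(y')\,\omega(y/y')$.
\end{proof}

\subsection{Solitons}
Let $Y_i$ be the shift $x_i\to px_i$, acting on rational functions of $x_1,\dots,x_M$. For $I\subset\{1,\dots,M\}$ set $Y_I=\prod_{i\in I}Y_i$ and
\[
A_I=q_1^{\binom{|I|}2}\prod_{i\in I,\,j\notin I}\sigma(x_i/x_j).
\]
The operators $\sum_{|I|=r}A_IY_I$ are Macdonald's difference operators with parameters $(p,q_1)$ \cite[VI.3]{Mac}.

\begin{theorem}\label{thm:soliton}
The operator
\begin{equation}\label{soliton}
\vp_u(\bt)=\sum_Iu^{|I|}\prod_{i\in I}e^{\xi(\bt,x_i)}\,A_IY_I
\end{equation}
obeys \eqref{R} in both directions. Lemma \ref{lem:Cartan} applies to it with $H_k=\frac{1-q_1^k}{1-p^k}\sum_ix_i^k$ and $\Gamma:x_i\to\g x_i$.
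\end{theorem}

\begin{proof}
Fix disjoint subsets $D,S$ and consider the coefficient of $Y_D^2Y_S$ in the two products in \eqref{R}. It is a sum over splittings $S=I\sqcup J$, the left factor contributing the subset $D\cup I$ and the right factor $D\cup J$. We have
\[
\sigma(x)\,\sigma\big(1/(px)\big)=q_1\,\omega(x),
\]
and $\binom{|D|+|I|}2+\binom{|D|+|J|}2+|I||J|$ depends only on $|D|$ and $|S|$. An index $l\in S$ contributes $\sigma(x_d/x_l)$ for each $d\in D$, and $\sigma(x_l/x_o)$ for each $o\notin D\cup S$, whether $l$ lies in $I$ or in $J$. Therefore
\[
A_{D\cup I}Y_{D\cup I}\,A_{D\cup J}Y_{D\cup J}=c_{D,S}\prod_{i\in I,\,j\in J}\omega(x_i/x_j)\;Y_D^2Y_S,
\]
with $c_{D,S}$ independent of the splitting. By \eqref{shifts}, an index $d\in D$ contributes the factor $f_z(y_d)g_z(py_d)=Q'$, which does not depend on $z$. So the two coefficients are the two expansions of \eqref{F} in the variables $x_S$, times a common factor independent of $z$. The previous proof gives \eqref{R}. The hypotheses of Lemma \ref{lem:Cartan} follow from $[H_k,Y_i]=(1-q_1^k)x_i^kY_i$ and the scale invariance of $A_I$.
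\end{proof}

\paragraph{Self-dual limit}
At $p=1$, regard the $Y_i$ as commuting constants. By the Cauchy determinant, \eqref{soliton} is then the usual $M$-soliton tau function with momenta $(x_i,x_i/q)$. The deformation thus makes the amplitudes of the solitons conjugate to their momenta.

\section{Macdonald processes and refined tau functions}\label{sec:Mac}
\subsection{Generating function}
Let $J_{-k}=p_k$ and $J_k=k\,\p/\p p_k$, $k>0$, act on the ring of symmetric functions, where $p_k$ are the power sums. Define $\CT(u)$ on the Macdonald basis by
\begin{equation}\label{Teig}
\CT(u)P_\lambda=\prod_{i\geq1}\big(1+uq_1^{i-1}q_2^{\lambda_i}\big)P_\lambda=(-u;q_1)_\infty\prod_{\square\in\lambda}\frac{1+uq_2\chi_\square}{1+u\chi_\square}\,P_\lambda ,
\end{equation}
with $\chi_{(i,j)}=q_1^{i-1}q_2^{j-1}$. Its coefficients in $u$ are rational in $q_1,q_2$. The vertex operator
\[
\eta(x)=\exp\Big(\sum_{k>0}\frac{1-q_1^k}kJ_{-k}x^k\Big)\exp\Big(-\sum_{k>0}\frac{1-q_2^k}kJ_kx^{-k}\Big)
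\]
satisfies $\eta(x)\eta(y)=\omega(y/x)^{-1}\,{:}\eta(x)\eta(y){:}$ for $|y|\ll|x|$. We use the free field formula of \cite{Sh,FHHSY}, in the symmetric form given in \cite{Ko} and \cite[Section 2.4]{GN}. For $|q_1|<1$, with all variables on one circle centred at the origin,
\begin{equation}\label{Tint}
\CT(u)=\sum_{m\geq0}\frac{u^m}{m!\,(1-q_1)^m}\oint\prod_{i=1}^m\frac{dx_i}{2\pi\mathrm ix_i}\prod_{i<j}\delta(x_j/x_i)\;{:}\eta(x_1)\cdots\eta(x_m){:}\,,
\end{equation}
where $\delta(x)=\delta(1/x)=(1-x)^2/\big((1-q_1x)(1-x/q_1)\big)$.

Let $\Gamma_\pm(\bs)=\exp\sum_{k>0}s_{\pm k}J_{\pm k}$ and $U(\bs)=\Gamma_-(\bs)^{-1}\Gamma_+(\bs)$. Set $\CT(u|\bs)=U(\bs)\CT(u)U(\bs)^{-1}$, and define
\begin{equation}\label{Z}
Z_u(\bs^1,\dots,\bs^N)=\langle\emptyset|\,\CT(uv_1|\bs^1)\cdots\CT(uv_N|\bs^N)\,|\emptyset\rangle .
\end{equation}
The operator $U(\bs^a)^{-1}U(\bs^{a+1})$ is a scalar multiple of $\Gamma_-(\bs^a-\bs^{a+1})\Gamma_+(\bs^{a+1}-\bs^a)$, and the matrix elements of $\Gamma_\pm$ are skew Macdonald functions. Since $Z_0=1$, inserting the basis $P_\lambda$ shows that \eqref{Z} is the expectation \eqref{Zintro} for the formal Macdonald process of \cite{BCGS}. Its alphabets are given by
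\[
p_k(A^a)=k(s^a_k-s^{a-1}_k),\qquad r_k\,p_k(B^a)=k(s^a_{-k}-s^{a+1}_{-k}),\qquad \bs^0=\bs^{N+1}=0.
\]

\paragraph{Hypergeometric tau functions}
Put
\[
G(u)=\prod_{a=1}^N\frac{1+q_2uv_a}{1+uv_a},\qquad \rho(u)=\prod_{a=1}^N(-uv_a;q_1)_\infty .
\]
When all sets of times coincide, we obtain
\begin{equation}\label{hyper}
e^{\sum_{k>0}kt_kt_{-k}}Z_u(\bt,\dots,\bt)=\rho(u)\sum_\lambda\frac{P_\lambda(A)P_\lambda(B)}{\langle P_\lambda,P_\lambda\rangle_{q,t}}\prod_{\square\in\lambda}G(u\chi_\square),
\end{equation}
with $p_k(A)=kt_k$ and $r_kp_k(B)=kt_{-k}$. This is the hypergeometric series of \cite[Section 3.1]{BG}. We have $\log G(u)=\sum_k(-u)^k(1-q_2^k)\sum_av_a^k/k$, and the first $N$ power sums of the $v_a$ can be prescribed freely over an algebraically closed field. So the series with any weight $G\in1+u\KK[[u]]$ is of the form \eqref{hyper} modulo $u^{N+1}$, for every $N$.

\subsection{Bilinear identities}
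Give $s^a_k$ degree $k$, and let $\CA_N$ be the space of finite sums of homogeneous formal series in these variables. Write the exponent of \eqref{star} as $\sum\theta_k^{ac}\,\overleftarrow\p_{s^a_{-k}}\overrightarrow\p_{s^c_k}$, so that $\theta^{ac}_k=0$ for $a>c$. By homogeneity, each coefficient of $F\star F'$ is a finite sum.

The space $\CA_N$ acts on $\CV=\KK[s^a_k:k>0]$ as follows. The variable $s^a_k$ acts by multiplication, $s^a_{-k}$ acts as $\sum_c\theta^{ac}_k\,\p/\p s^c_k$, and derivatives are placed on the right. The action is faithful, since the matrices $\theta_k$ are invertible. By Wick's theorem $\star$ is the composition of operators, so it is associative.

The series $Z_u$ has degree zero. Hence
\begin{equation}\label{phiZ}
\vp_u(\bt)=Z_u(\bs^1+\bt,\dots,\bs^N+\bt)
\end{equation}
belongs to $\CA_N[[u,\bt]]$, and $\p_k$ acts on it as $\sum_a\p/\p s^a_k$.

\begin{theorem}\label{thm:main}
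For every $N$ and all $v_1,\dots,v_N$, the following hold.
\begin{enumerate}
\item[(i)] The series \eqref{phiZ} obeys the reduced identities \eqref{R}, in both directions, for the product $\star$.
\item[(ii)] $Z_u$ is the only element of $\CA_N[[u]]$ which satisfies \eqref{E1} and \eqref{E2} for the product $\star$ and begins with
\[
1+\frac u{1-q_1}\sum_av_a\oint\frac{dx}{2\pi\mathrm ix}\,e^{\xi(\bs^a,x)}+O(u^2).
\]
\item[(iii)] With $H_k=\sum_a\p/\p s^a_k$ and $\Gamma=\g^{-\deg}$, formula \eqref{tauphi} gives an invertible solution of both identities \eqref{B} in $\mathrm{End}(\CV)$. Its vacuum matrix element is the hypergeometric series \eqref{hyper}.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Each coefficient of \eqref{R} is an identity between rational functions of $q_1,q_2$ and the $v_a$. We may therefore take generic complex parameters with $|q_1|<1<|p|$. Choose radii $R_1\gg\dots\gg R_N$, and put
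\[
\Delta_{ac}(x)=\omega(x)^{-1}\ \ (a<c),\qquad \Delta_{aa}(x)=\delta(x),\qquad \Delta_{ac}(x)=\omega(1/x)^{-1}\ \ (a>c).
\]
For $f\in\CS_m$ define
\begin{equation}\label{O}
\CO(f)=\frac1{m!}\sum_{a_1,\dots,a_m=1}^N\ \oint_{|x_i|=R_{a_i}}f(x)\prod_{i<j}\Delta_{a_ia_j}(x_j/x_i)\prod_{i=1}^m\frac{v_{a_i}e^{\xi(\bs^{a_i},x_i)}}{1-q_1}\frac{dx_i}{2\pi\mathrm ix_i}.
\end{equation}
No pole lies on the contours, and $\CO(f)\in\CA_N$ by scaling. We have $U(\bs)\eta(x)U(\bs)^{-1}=e^{\xi(\bs,x)}\eta(x)$. Inserting \eqref{Tint} in \eqref{Z} and normal ordering therefore gives
\[
\vp_u(\bt)=\CO\big(\Phi_u(\bt)\big).
\]
By Theorem \ref{thm:shuffle}, it remains to prove that $\CO(f*f')=\CO(f)\star\CO(f')$.

Since $\Delta_{ac}(x)=\Delta_{ca}(1/x)$, the measure in \eqref{O} is symmetric in the pairs $(x_i,a_i)$. The zero of $\delta$ at $1$ cancels the diagonal poles of each term of \eqref{shuffle}. So these terms can be integrated separately, and they contribute equally. Thus $\CO(f*f')$ is the product of the integrals defining $\CO(f)$ and $\CO(f')$, with an extra factor
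\[
C_{ac}(x'/x)=\Delta_{ac}(x'/x)\,\omega(x/x')
\]
for each variable $x$ of $f$, of level $a$, and each variable $x'$ of $f'$, of level $c$. We have $C_{ac}=1$ for $a>c$, and
\begin{align*}
C_{aa}(x)&=\frac{(1-x)(1-x/q_2)}{(1-q_1x)(1-x/p)}=\exp\Big(-\sum_{k>0}(1-q_1^k)(1-p^{-k})\frac{x^k}k\Big),\\
C_{ac}(x)&=\frac{\omega(1/x)}{\omega(x)}=\exp\Big(-\sum_{k>0}(1-q_1^k)(1-q_2^k)(1-p^{-k})\frac{x^k}k\Big)\qquad(a<c).
\end{align*}
Comparison with \eqref{star} shows that, as power series in $x'/x$,
\begin{equation}\label{contr}
e^{\xi(\bs^a,x)}\star e^{\xi(\bs^c,x')}=C_{ac}(x'/x)\;e^{\xi(\bs^a,x)+\xi(\bs^c,x')},
\end{equation}
and for products of exponentials there is one such factor for each pair. The Taylor series of $C_{aa}$ converges uniformly on the unit circle, because $|q_1|<1<|p|$. For $a<c$, that of $C_{ac}$ converges uniformly on the contours, because $R_c\ll R_a$. Integrating term by term proves the claim.

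(ii) The series $Z_u$ has the stated beginning by \eqref{O}, and it satisfies the two equations by (i). Let $\sum_nZ^{(n)}u^n$ be any such series and take $n\geq2$. The coefficients of $u^n$ in \eqref{E1} and \eqref{E2} express
\[
(p-p^n)\,\p_1Z^{(n)}\qquad\text{and}\qquad p^{n-1}\p_{-1}\p_1Z^{(n)}+(1-q_1^n)(1-q_2^n)Z^{(n)}
\]
in terms of $Z^{(1)},\dots,Z^{(n-1)}$. The first determines $\p_1Z^{(n)}$, and the second then determines $Z^{(n)}$.

(iii) The commutator with $H_k$ acts on $\CA_N$ as $\sum_a\p/\p s^a_k$. Conjugation by $\Gamma$ multiplies an operator of degree $d$ by $\g^{-d}$. In $\vp_u(\bt)$, the coefficient of a monomial of degree $d$ in $\bt$ has degree $-d$. So Lemma \ref{lem:Cartan} applies. The solution is invertible because $\vp_u=1+O(u)$. Finally, $H_k1=0$ and $\Gamma1=1$, so the constant term of $\tau_u(\bt)1\in\CV$ is the left side of \eqref{hyper}.
\end{proof}

\paragraph{Remark}
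Part (iii) gives the hypergeometric series a set of identities of exactly the form considered in \cite{BG}. The sum over intermediate terms runs over the monomials of $\CV$, and it is finite at each order in the times. The functions which accompany \eqref{hyper} are derivatives of the same series $Z_u$.

\subsection{Wave functions and the Miura operator}
Work in the first direction, and apply each shift to all the $\bs^a$. The series
\[
\psi(y)=Z_u\big(\bs+[1/(py)]_+\big),\qquad \bar\psi(y)=Z_{q_1u}\big(\bs-[y]_-\big)
\]
are, for $y=\g z$, the numerators of $\sum_jw_jz^j$ and $\sum_j\bar w_jz^j$ at $\bt=0$, without the factors added in \eqref{tauphi}. Define
\[
\CW_r(y)=\sum_{c_1<\dots<c_r}\ \prod_{j=1}^rv_{c_j}\,e^{\xi(\bs^{c_j},\,q_2^{1-j}y)},\qquad \CW_0=1.
\]
Acting on $\CV$, these are the coefficients of the quantum Miura operator of the deformed $W_N$-algebra \cite{FF,AKOS}, with parameters $(q_1,p^{-1})$ and an additional Heisenberg factor.

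\begin{theorem}\label{thm:Miura}
The wave functions satisfy
\[
\psi(y)=\sum_{r=0}^Nu^r\,\bar\psi(q_2^{-r}y)\star\CW_r(y).
\]
\end{theorem}

The series $\psi$ contains only non-positive powers of $y$, and $\bar\psi$ only non-negative ones. The theorem is therefore a Wiener--Hopf factorization of the Miura operator. The proof is given in Appendix \ref{app:Miura}.

\subsection{Jack limit}
Let $\alpha=1+b$, and let $c_{(i,j)}=\alpha(j-1)-(i-1)$ be the deformed content. In this subsection $\CT(u)$ is the operator with eigenvalue $\prod_{\square\in\lambda}(u+c_\square+\alpha)/(u+c_\square)$ on the Jack function $P^{(\alpha)}_\lambda$. We define $Z_u$ and $\vp_u$ by \eqref{Z} and \eqref{phiZ}, with $u+v_a$ in place of $uv_a$, and set
\[
F\star F'=F\exp\Big(-\frac b\alpha\sum_{a}\sum_{k>0}\frac1k\frac{\overleftarrow\p}{\p s^a_{-k}}\frac{\overrightarrow\p}{\p s^a_k}\Big)F',\qquad G(u)=\prod_{a=1}^N\frac{u+v_a+\alpha}{u+v_a}.
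\]
At equal times, $e^{\sum kt_kt_{-k}}Z_u$ is the series of $b$-weighted double Hurwitz numbers of \cite{CD} with weight $G(u+c_\square)$. As $N$ and the $v_a$ vary, any finite number of coefficients of $\log G$ in $1/u$ range over a Zariski dense set. So these series determine the numbers for all weights.

\begin{theorem}\label{thm:Jack}
Let $(\epsilon,\epsilon',\mu_k,\nu_k)$ be $(\alpha,-1,1/\alpha,1)$ or $(-1,\alpha,-1,-\alpha)$. Define $G_n(u)$, $n\in\mathbb Z$, by $G_0=1$ and $G_n(u)=G_{n-1}(u)G(u-n\epsilon)$. Then
\begin{equation}\label{RJack}
\begin{split}
[z^n]\,e^{\mu(\bt'-\bt,z)-\nu(\bt'-\bt,z)}\Big(&G_n(u)\,\vp_u(\bt+[1/z]_+)\star\vp_{u-n\epsilon+\epsilon'}(\bt'-[1/z]_+)\\
&-\vp_{u+\epsilon'}(\bt-[z]_-)\star\vp_{u-n\epsilon}(\bt'+[z]_-)\Big)=0.
\end{split}
\end{equation}
In particular,
\begin{equation}\label{bToda}
Z_u\star\p_1\p_{-1}Z_{u+b}-\p_1Z_u\star\p_{-1}Z_{u+b}+Z_u\star Z_{u+b}=G(u)\,Z_{u-1}\star Z_{u+1+b}.
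\end{equation}
\end{theorem}

\begin{proof}
Return first to the Macdonald case, where $\rho(q_1u)\rho(q_2u)=G(u)\rho(u)\rho(pu)$. By telescoping, $\vp_u/\rho(u)$ obeys \eqref{R} with the first product multiplied by $\prod_{j=1}^nG(uQ^{-j})$, extended to $n\leq0$ as above. By \eqref{Teig}, each coefficient of $Z_u/\rho(u)$ in the times is a rational function of the products $uv_a$. Each coefficient of the identity involves finitely many of them, so it is an identity of rational functions.

Take $\alpha>0$, put $q_1=e^{-h}$ and $q_2=e^{\alpha h}$, replace $uv_a$ by $-e^{h(u+v_a)}$, and let $h\to0$. Macdonald functions tend to Jack functions \cite[VI.10]{Mac}, and the normalized eigenvalues tend to those above. Moreover $p\to1$, $r_k\to1/\alpha$, $\theta^{aa}_k\to-b/(\alpha k)$, and $\theta^{ac}_k\to0$ for $a<c$. This proves \eqref{RJack} for $\alpha>0$, hence as an identity rational in $\alpha$. Equation \eqref{bToda} follows in the same way as \eqref{E2}.
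\end{proof}

\paragraph{Example}
For $N=1$ and $v_1=0$ we have $Z_u=1+(\alpha/u)s_1s_{-1}+\cdots$. The constant term of \eqref{bToda} reads
\[
\frac\alpha{u+b}+\frac{\alpha b}{u(u+b)}+1=\frac{u+\alpha}u,
\]
where the second term is the Wick contraction.

\paragraph{Remark}
After multiplying $\vp_u$ by $e^{\sum kt_kt_{-k}}$ and by Euler's gamma functions of the arguments $u+v_a+1$, equation \eqref{RJack} becomes \eqref{B} with $\g=1$ and additive shifts of $u$. The series $\vp_u=1+O(1/u)$ is invertible, so the proof of Theorem \ref{thm:Lax} applies unchanged. At $b=0$ the product is commutative. One may then set $\bs^a=0$, which recovers the Toda hierarchy for the Schur series \cite{OS,Ok}.

\section{Discussion}
We have shown that the $(q,t)$-deformed hierarchy is a Toda hierarchy with non-commuting coefficients, and that it governs Macdonald and Jack processes for generic values of their parameters. The distance from the Schur case, $1-p$ or $b$, measures the failure of commutativity.

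These results have three limitations. The closed equations involve the times of all the levels and are of infinite order in them, although each coefficient is a finite identity. We do not obtain an equation in the two sets of times of \eqref{hyper} alone. Next, the statements about processes are identities of formal series. Applying them to polymers or to the KPZ equation would require analytic control of the product \eqref{star}. Lastly, Theorem \ref{thm:soliton} deforms the solitons whose two momenta have ratio $q$, and not those with arbitrary momenta.

The Lax operators make it possible to formulate periodic reductions. Whether these lead to the quantum $q$-Painlev\'e equations, as suggested in \cite{BG}, is not addressed here.

\appendix
\section{Restoring the Cartan factor}\label{app:Cartan}
We prove Lemma \ref{lem:Cartan}. Write $V(\bt)=e^{\sum_{k>0}kt_kt_{-k}}$ and $E(\bt)=e^{\sum_{k>0}(1-\g^{2k})t_kH_k}$. For two sets of times $\bx,\bx'$, moving $E$ and $\Gamma$ to the right gives
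\[
\tau_u(\bx)\tau_{u'}(\bx')=V(\bx)V(\bx')\;\vp_u(\bx)\,\vp_{u'}(\bx'')\;E(\bx+\bg\bx')\,\Gamma^2,
\]
where, for $k>0$,
\[
x''_k=\g^kx'_k+(1-\g^{2k})x_k,\qquad x''_{-k}=\g^{-k}x'_{-k}.
\]
Define $\bt''$ from $\bt,\bt'$ by the same rule, and put $w=z/\g$.

On the left side of \eqref{B} we have $\bx=\bt+[1/w]_+$ and $\bx'=\bt'-[1/z]_+$, so
\[
\bx''=\bt''-[1/(pw)]_+,\qquad V(\bx)V(\bx')=V(\bt)V(\bt')\,e^{\nu(\bg\bt-\bt',z)}.
\]
On the right side we have $\bx=\bt-[w/p]_-$ and $\bx'=\bt'+[z]_-$, so
\[
\bx''=\bt''+[w]_-,\qquad V(\bx)V(\bx')=V(\bt)V(\bt')\,e^{\mu(\bt'-\bg\bt,z)}.
\]
In both cases $E(\bx+\bg\bx')=E(\bt+\bg\bt')$. Moreover,
\[
\mu(\bt'-\bg\bt,z)=\mu(\bt''-\bt,w),\qquad \nu(\bg\bt-\bt',z)=-\nu(\bt''-\bt,w).
\]
The difference of the two sides of \eqref{B} is thus the left side of \eqref{R} at the times $(\bt,\bt'')$, multiplied on the right by $\g^{-n}V(\bt)V(\bt')E(\bt+\bg\bt')\Gamma^2$. It vanishes. \qed

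\section{Derivation of the Miura factorization}\label{app:Miura}
We prove Theorem \ref{thm:Miura}. The coefficient of $y^j$ in $\bar\psi$ has degree $j$, and $\star$ does not differentiate the positive times of its left factor. Hence each monomial on the right side receives finitely many contributions. As before we may assume $|q_1|<1<|p|$, and we work with one power of $u$ and one monomial in the times.

By \eqref{shifts}, $\psi(y)$ and $\bar\psi(y)$ are both given by the integrals \eqref{O} for the functions $u^m\prod_i\sigma(x_i/y)$. All radii are much smaller than $|y|$ for $\psi$, and much larger for $\bar\psi$. We pass from the first position to the second by enlarging the circles of the levels $c=1,2,\dots,N$ in turn, always keeping $R_1\gg\dots\gg R_N$. Put $y_j=q_2^{1-j}y$.

We claim that, just before the circle of level $c$ is moved, $\psi(y)$ is a sum over sequences $c_1<\dots<c_r<c$. The term of such a sequence is
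\[
\prod_{j=1}^ruv_{c_j}\,e^{\xi(\bs^{c_j},y_j)}
\]
times the sum over $m$ of the integrals \eqref{O} in which a variable $x$ of level $a$ carries the factor
\begin{equation}\label{factor}
u\,\sigma(x/y_{r+1})\prod_{j=1}^rC_{ac_j}(y_j/x).
\end{equation}
This is true for $c=1$.

For the inductive step, note that $C_{cc_j}=1$ since $c>c_j$. Enlarge the contours of all variables of level $c$ together, and move them across $|x|=|y_{r+1}|$ one at a time by a small step. The poles of $\delta$ are then avoided, and the only pole met is $x=y_{r+1}$. The residue of $\sigma(x/y_{r+1})\,dx/x$ there is $-(1-q_1)$. Crossing it therefore adds a term with the new prefactor $uv_ce^{\xi(\bs^c,y_{r+1})}$, the choice of the variable being compensated by the factorial in \eqref{O}. In this term, for each remaining variable $x$ of level $a$, the factor $\sigma(x/y_{r+1})$ becomes
\[
\sigma(x/y_{r+1})\,\Delta_{ac}(y_{r+1}/x)=\sigma(x/y_{r+2})\,C_{ac}(y_{r+1}/x),
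\]
where we used $\sigma(x)=\sigma(q_2x)\,\omega(x)$. For $a=c$ this equals $q_1(x-y_{r+1})/(x-q_1y_{r+1})$, which is regular for $|x|>|q_1y_{r+1}|$. So no second residue occurs at level $c$, and the claim holds for $c+1$.

When all circles have been moved, the factors \eqref{factor} can be expanded in powers of $y/x$. The factors $u\,\sigma(x/y_{r+1})$ produce $\bar\psi(q_2^{-r}y)$. By \eqref{contr}, the factors $C_{ac_j}$ and the prefactor produce its $\star$-product with $\prod_juv_{c_j}e^{\xi(\bs^{c_j},y_j)}$. Summing over the sequences gives the theorem. \qed

\begin{thebibliography}{99}
\bibitem{UT} K. Ueno and K. Takasaki, \emph{Toda lattice hierarchy}, Adv. Stud. Pure Math. 4 (1984).
\bibitem{OS} A. Orlov and D. Scherbin, \emph{Hypergeometric solutions of soliton equations}, Theor. Math. Phys. 128 (2001).
\bibitem{Ok} A. Okounkov, \emph{Toda equations for Hurwitz numbers}, Math. Res. Lett. 7 (2000).
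\bibitem{BC} A. Borodin and I. Corwin, \emph{Macdonald processes}, arXiv:1111.4408.
\bibitem{CD} G. Chapuy and M. Do{\l}\c{e}ga, \emph{Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack expansions}, Adv. Math. 409 (2022).
\bibitem{BCGS} A. Borodin, I. Corwin, V. Gorin and S. Shakirov, \emph{Observables of Macdonald processes}, arXiv:1306.0659.
\bibitem{Ko} S. Koshida, \emph{Free field approach to the Macdonald process}, arXiv:1905.07087.
\bibitem{BBD} H. Ben Dali, V. Bonzom and M. Do{\l}\c{e}ga, \emph{Path operators and $(q,t)$-tau functions}, preprint (2025).
\bibitem{BCD} V. Bonzom, G. Chapuy and M. Do{\l}\c{e}ga, \emph{$b$-monotone Hurwitz numbers: Virasoro constraints, BKP hierarchy, and $O(N)$-BGW integral}, Int. Math. Res. Not. (2023).
\bibitem{BG} J.-E. Bourgine and A. Garbali, \emph{A $(q,t)$-deformation of the 2d Toda integrable hierarchy}, arXiv preprint (August 2023).
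\bibitem{GN} A. Garbali and A. Negu\c{t}, \emph{Computing the R-matrix of the quantum toroidal algebra}, arXiv:2112.09094.
\bibitem{Sa} M. Sakakibara, \emph{Factorization methods for noncommutative KP and Toda hierarchy}, arXiv:nlin/0408002.
\bibitem{FHHSY} B. Feigin, K. Hashizume, A. Hoshino, J. Shiraishi and S. Yanagida, \emph{A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials}, J. Math. Phys. 50 (2009), arXiv:0904.2291.
\bibitem{DFK} P. Di Francesco and R. Kedem, \emph{$(t,q)$-deformed Q-systems, DAHA and quantum toroidal algebras via generalized Macdonald operators}, Commun. Math. Phys. 369 (2019).
\bibitem{RS} S. Ruijsenaars and H. Schneider, \emph{A new class of integrable systems and its relation to solitons}, Ann. Phys. 170 (1986).
\bibitem{ST} J. Shiraishi and Y. Tutiya, \emph{Periodic Benjamin--Ono equation with discrete Laplacian and 2D-Toda hierarchy}, arXiv:1004.1455.
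\bibitem{NS} M. Nazarov and E. Sklyanin, \emph{Lax operator for Macdonald symmetric functions}, arXiv:1411.1315.
\bibitem{Mi} R. Mickler, \emph{Nazarov--Sklyanin Lax operators at higher level}, arXiv:2611.20373.
\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press (1995).
\bibitem{Sh} J. Shiraishi, \emph{A family of integral transformations and basic hypergeometric series}, Commun. Math. Phys. 263 (2006).
\bibitem{FF} B. Feigin and E. Frenkel, \emph{Quantum $W$-algebras and elliptic algebras}, Commun. Math. Phys. 178 (1996).
\bibitem{AKOS} H. Awata, H. Kubo, S. Odake and J. Shiraishi, \emph{Quantum $W_N$ algebras and Macdonald polynomials}, Commun. Math. Phys. 179 (1996).
\end{thebibliography}
\end{document}
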